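\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\qu}{\mathbf H}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Al}{\mathsf A}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\half}{\tfrac12}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{The quaternionic Seiberg--Witten invariant is determined by the $SU(3)$--Casson and Rokhlin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim's non-abelian Seiberg--Witten invariant $\tau$ is evaluated for all integral homology 3--spheres. Modulo 2 it equals the Rokhlin invariant minus one half of the $SU(3)$--Casson invariant.
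\end{abstract}

\section{Introduction}

On an oriented integral homology 3--sphere $Y$, the count of abelian Seiberg--Witten monopoles, corrected by spectral invariants, is Casson's invariant \cite{L1}. In \cite{L2} Lim replaced the structure group $U(1)$ by $SU(2)$, and from the resulting quaternionic equations he obtained an invariant $\tau(Y)\in\R/2\Z$. He proved that its Chern--Simons terms cancel those of the $SU(3)$--Casson invariant of Boden and Herald \cite{BH}, so that
\[
\nu(Y)=\lambda_{SU(3)}(Y)+2\tau(Y)
\]
lies in $\Z/4\Z$. Given $\lambda_{SU(3)}(Y)$, this leaves four possible values for $\tau(Y)$. Later work has constructed further invariants \cite{L3,BZ} and studied the quaternionic equations on particular manifolds \cite{Be}, but I know of no evaluation of $\nu$. We prove that $\nu$ is always twice the Rokhlin invariant. This determines $\tau$ completely, and is the non-abelian counterpart of the theorem of \cite{L1}.

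By a theorem of Lescop \cite{Le}, the main task is to show that $\nu$ is unchanged by surgery on a knot with trivial Alexander polynomial. We show that the changes in the two counts making up $\nu$ are both measured by one level set of the Chern--Simons function on the knot exterior. Several of the tools are borrowed. Comparing surgeries through boundary holonomy goes back to Floer \cite{BD} and is used in \cite{L1}, and the flat theory on a knot exterior follows \cite{He,KK}. The cobordism in section 6 is a 3--dimensional version of Thaddeus' variation of stable pairs \cite{Th}.

Section 2 sets up the equations and their perturbations. Section 3 recalls the invariants and states the results, Theorems \ref{surg} and \ref{main}. Sections 4 and 5 describe the moduli spaces on a knot exterior, sections 6 and 7 carry out the two counts, and sections 8 and 9 complete the proofs. We take for granted the standard Fredholm and gluing theory, as in \cite{Ta,BH,L2,Do}, and the additivity of spectral flow across a long neck with invertible cross-section operator \cite{CLM}.

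\section{Gauge theory in ranks two and three}

\textbf{Standing Convention} \emph{$Y$ is a closed oriented integral homology 3--sphere, with Casson invariant $\lambda(Y)$ and Rokhlin invariant $\mu(Y)=\lambda(Y)\bmod2$. The sign $\equiv$ means congruence modulo $2\Z$ unless another modulus is shown.}

\medskip
Let $W$ be a Riemannian spin 3--manifold with spinor bundle $\mathbb S$. As in \cite[section 3]{L2}, the Dirac operator $D$ and the odd signature operator $B$ are the boundary operators of \cite{APS} for one and the same orientation. Let $E$ be the trivial Hermitian bundle of rank two. The $U(2)$--Seiberg--Witten equations for a connection $A$ on $E$ and a section $\Phi$ of $\mathbb S\otimes E$ are
\begin{equation}\label{sw}
F_A=q(\Phi),\qquad D_A\Phi=0 .
\end{equation}
Here $q$ is the quadratic map in the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\|D_A\Phi\|^2=\|\nabla_A\Phi\|^2+\tfrac14\int \mathrm{scal}\,|\Phi|^2+\langle F_A,q(\Phi)\rangle .
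\end{equation}
If $\Phi=(\alpha,\beta)$ in a frame of $\mathbb S$, the components of $q(\Phi)$ are multiples of $\alpha\alpha^*-\beta\beta^*$ and $\alpha\beta^*$. Hence $q(\Phi)$ is central only where $\Phi=0$.

The quaternionic structures of $\mathbb S$ and $E=W\times\qu$ define an involution $\jmath$ on pairs $(A,\Phi)$. Its fixed points are the $SU(2)$--connections together with the sections of $\mathbb S\otimes_{\qu}E$. On these, (\ref{sw}) is Lim's \emph{quaternionic equation}, and a solution is irreducible if $\Phi\ne0$. We also write $\jmath$ for complex conjugation of $SU(3)$--connections. An irreducible $SU(3)$--connection is \emph{real} if $\jmath$ fixes its gauge class, that is, if it reduces to $SO(3)$.

We perturb the Chern--Simons(--Dirac) function by cylinder functions in the style of \cite{Ta,KM}. Choose a ball $U\subset W$, a bump form $\varrho$ on $U$, and isotopies $\gamma_1,\dots,\gamma_j$ of the inclusion of $U$. Put
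\[
h(A)=\int_Uf(\mathrm{hol}_1,\dots,\mathrm{hol}_j)\,\varrho,\qquad
k(A,\Phi)=\int_Uf'(\Phi_1,\dots,\Phi_j)\,\varrho .
\]
In $h$ the isotopies are loops, and $f$ is a smooth function on $SU(3)^j$ invariant under conjugation and $\jmath$. We require that $f$ vanish near the commuting tuples, and that its restriction to $U(2)^j$ factor through $SO(3)^j$. One such $h$ serves for $SU(3)$, $U(2)$ and $SU(2)$ at once. In $k$, the element $\Phi_i(p)\in\C^2\otimes E_p$ is the value of $\Phi$ at the end of the track of $p$ under $\gamma_i$, carried back by $A$ and a fixed trivialization of $\mathbb S$. The function $f'$ is smooth, compactly supported, zero at the origin, and invariant under $U(2)$ and $\jmath$. We allow the usual Banach spaces of convergent sums of such functions. Their gradients are smooth maps of order zero and are uniformly bounded in $L^\infty$.

These perturbations are abundant in the sense of \cite[section 3.1]{BH}. Let $H$ be a finite dimensional space of variations transverse to an orbit. Finitely many holonomies detect both $H$ and the stabilizer of a connection. Finitely many transported spinors do the same for a pair with trivial stabilizer, since they span $E_p$ and so determine the holonomies. Letting $\varrho$ approach a delta function, we can prescribe derivatives on $H$, subject only to invariance under the stabilizer (including $\jmath$ where it fixes the orbit). At a reducible this argument applies to the trace-free part of an irreducible summand of rank two, or to the line bundle carrying $\Phi$. At these reducibles, and at pairs with $\Phi=0$, functions vanishing on the stratum give arbitrary invariant normal Hessians. All genericity statements below follow from this and the Sard--Smale theorem.

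The invariants of \cite{BH} and \cite{L2} may be computed with these perturbations. The gradients are equivariant, orthogonal to the orbits, and have self-adjoint linearizations. After multiplication by an invariant cut-off function, equal to 1 near all solutions, they also satisfy the uniform bound required in \cite{L2}. The cobordism arguments of those papers therefore apply to a generic path from one of their perturbations to one of ours.

\section{Spectral flow and the value of the invariant}

Fix a metric on $Y$ and non-degenerate perturbations, with $h$ small. Let $R_Y$ be the set of irreducible perturbed flat $SU(2)$--connections, $\F^*(Y)$ the corresponding set for $SU(3)$, and $\M^*(Y)$ the set of irreducible quaternionic solutions, all modulo gauge. Spectral flow counts eigenvalues crossing $-\delta$ upwards, for small $\delta>0$. Points of $R_Y$ and $\F^*(Y)$ carry signs $\epsilon$, given by the parity of the spectral flow of the deformation operator from the trivial connection. We write $\#\F^*(Y)$ for the signed count. By \cite{Ta}, $\sum_{R_Y}\epsilon=-2\lambda(Y)$.

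A $U(2)$--connection $A$ has two normal operators. One is the Dirac operator $D_A$. The other is the part $N_A$ of the $SU(3)$ deformation operator $(\varphi,\alpha)\mapsto(d_A^*\alpha,\ d_A\varphi+*d_A\alpha)$ with coefficients in $\mathfrak u(2)^\perp\cong\C^2$. Both include the Hessian of the perturbation. Let $\SF_D$ and $\SF_N$ be their complex spectral flows. Along $SU(2)$--connections $D_A$ is real and $N_A$ is quaternionic, so $\SF_N$ is even. Between gauge equivalent connections, $\SF_D$ and $\half\SF_N$ both equal the change in the Chern--Simons function $\cs$.

For $A\in R_Y$ measure spectral flow from the trivial connection, and let $\hat A$ be a flat connection near $A$. Let
\[
c(Y)=\xi(D)+\tfrac18\eta(B),
\]
where the reduced eta invariant $\xi$ is corrected by the spectral flow to the perturbed operator. This is an integer, and $c(Y)\equiv\mu(Y)$. The definitions in \cite{BH} and \cite{L2} read
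\begin{align}
\lambda_{SU(3)}(Y)&=\#\F^*(Y)-\sum_{R_Y}\epsilon\,\bigl(\SF_N-2\cs(\hat A)+1\bigr),\label{defl}\\
\tau(Y)&\equiv\#\M^*(Y)+\half c(Y)+\sum_{R_Y}\epsilon\,\bigl(\SF_D-\cs(\hat A)+\tfrac14\bigr).\label{deft}
\end{align}
The relative sign in (\ref{defl}) is forced: when an eigenvalue of $N_A$ becomes negative, $\#\F^*$ changes by $-\epsilon(A)$. Both invariants are independent of the orientation of $Y$. In $\nu$ the Chern--Simons terms cancel, and
\begin{equation}\label{nu}
\half\nu(Y)\equiv\half\#\F^*(Y)+\#\M^*(Y)+\half c(Y)+\sum_{R_Y}\bigl(\SF_D+\half\SF_N\bigr)+\half\lambda(Y).
\end{equation}

\begin{theorem}\label{surg}
If $Y'$ is obtained from $Y$ by $\pm1$ surgery on a knot with trivial Alexander polynomial, then $\nu(Y')=\nu(Y)$.
\end{theorem}

\begin{theorem}\label{main}
For every integral homology 3--sphere $Y$,
\[
\lambda_{SU(3)}(Y)+2\tau(Y)=2\mu(Y)\quad\text{in }\Z/4\Z .
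\]
Equivalently, $\tau(Y)\equiv\mu(Y)-\half\lambda_{SU(3)}(Y)$.
\end{theorem}

By the connected sum formula of \cite{BH2}, $\lambda_{SU(3)}$ is additive modulo $4\Z$. Theorem \ref{main} therefore gives the following.

\begin{cor}
The invariant $\tau$ is additive under connected sum, and it lifts to the real valued unoriented invariant $\lambda^2-\half\lambda_{SU(3)}$. The invariant $\nu$ takes exactly the values $0$ and $2$, and is an invariant of homology cobordism.
\end{cor}

\section{Flat connections on a knot exterior}

Until the end of section 8, $X$ is the exterior of a knot in $Y$ with trivial Alexander polynomial, $Y'$ is the result of $\pm1$ surgery, and $Z$ is the result of $0$ surgery. Orient the meridian $m$ and longitude $l$ so that $Y$, $Y'$, $Z$ are the fillings along $m$, $m-l$, $l$. Perturbations are supported in $X$, away from a collar of the boundary. Let $X_\infty$ be $X$ with a flat cylindrical end attached.

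Let $\mathfrak t=\{x\in\R^3:\sum x_i=0\}$. We use $SU(3)$--connections which on the collar have the standard form
\[
2\pi i\,\mathrm{diag}(x\,dm+y\,dl),\qquad x,y\in\mathfrak t .
\]
The points $(x_i,y_i)\in(\R/\Z)^2$ are the \emph{boundary characters}. For an $SU(2)$--connection we take $x=(a,0,-a)$ and $y=(b,0,-b)$. Up to gauge, $(a,b)$ is a point of the pillowcase $(\R/\Z)^2/\pm1$, whose \emph{corners} are the four fixed points.

Let $\omega$ be a closed 1--form on $X$ equal to $dm$ on the collar, and let $L_\zeta$ be the flat line bundle with connection form $2\pi i\zeta\omega$. For an $SU(2)$--connection $A$ put $A_\zeta=A\otimes L_\zeta$. As an $SU(3)$--connection this has $x=(a+\zeta,-2\zeta,-a+\zeta)$. The map $\chi A=A_{1/2}$ is an involution on gauge classes of $SU(2)$--connections, and it preserves $h$.

Two triangles in the pillowcase will be used:
\[
\triangle_N=\{0\le a\le b\le\half\},\qquad \triangle_D=\{b\ge0,\ b-\half\le a\le0\}.
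\]
Their union is a fundamental domain for $\chi$. The edges of $\triangle_N$ are $e_Y=\{a=0\}$, $e_{Y'}=\{a=b\}$ and $e_-=\{b=\half\}$. The edges of $\triangle_D$ are $e_Y$, $\chi e_{Y'}$ and $e_Z=\{b=0\}$.

Let $R$ be the moduli space of irreducible perturbed flat $SU(2)$--connections on $X$, and let $R_Y,R_{Y'},R_-,R_Z$ be its parts over the corresponding edges. Let $M$ be the moduli space of irreducible perturbed flat $SU(3)$--connections on $X$, with an ordering of the boundary characters. Put
\[
y^*=(\tfrac13,\tfrac13,-\tfrac23),\qquad y^\circ=(\half,0,-\half).
\]
A \emph{simple crossing} of a family of self-adjoint operators is a point where the kernel has dimension one and the eigenvalue vanishes transversely. Note that $N$ is Fredholm on $X_\infty$ at $A_\zeta$ whenever $b\notin\Z$.

\begin{lemma}\label{generic}
For generic small $h$ the following hold.
\begin{enumerate}
\item[(i)] The abelian solutions are flat, and they form an open and closed set of solutions. $R$ is a closed 1--manifold on which $\chi$ acts freely. It misses the corners and is transverse to the edges.
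\item[(ii)] Every point of $M$ has distinct boundary characters. $M$ is a surface transverse to $\{x=0\}$, $\{x=y\}$ and $\{y_1=y_3\}$, and $y^*,y^\circ$ are regular values of $y$. The real solutions form a closed 1--manifold.
\item[(iii)] On the surface $\{A_\zeta:A\in R,\ b\notin\Z\}$ the operator $N$ has only simple crossings, apart from a discrete set of exceptional points with $2\zeta\in\Z$. It is invertible on $R_Y\cup R_{Y'}\cup R_-$, and its restriction to each circle $\{A_\zeta\}$ with $A\in R_-$ has only simple crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator subgroup of $\pi_1X$ is perfect, and $H^1(X;L_\zeta)=0$ for $\zeta\notin\Z$. The second fact says that the abelian flat connections are cleanly cut out. The first excludes non-abelian representations with solvable image, in particular the binary dihedral ones, which are the irreducibles fixed by $\chi$. By compactness these statements persist for small $h$.

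Consider irreducible solutions whose boundary holonomy has centralizer $G_0$. Their deformation complex is the perturbed de Rham complex of $(X,\partial X)$, enlarged by $\mathrm{Lie}\,G_0$ in degree zero and by two copies of its centre in degree one. Since $X$ has Euler characteristic zero, the expected dimension is twice the dimension of the centre minus $\dim G_0$. For $SU(3)$ this is $2$ if the boundary characters are distinct, and $-2$ or $-8$ otherwise. For $SU(2)$ it is $1$, or $-3$ at a corner. For real solutions, regarded as $SO(3)$--connections, it is $1$ if the characters are distinct, and $-1$ or $-3$ otherwise. Abundance makes these spaces regular, and removes those of negative dimension.

At a real point the anti-invariant part of the complex has index one. It fails to be surjective in codimension at least two, hence nowhere on the real curve. For $2\zeta\notin\Z$ the operator $N$ is Hermitian with no further symmetry, and a kernel of dimension two has codimension four. The remaining assertions are generic conditions of the same kind.
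\end{proof}

We shall use the usual local model at a simple crossing \cite{BH,L2}. Suppose that a regular family of reducibles, parametrized by $p$, has stabilizer $U(1)$ or $\pm1$, and that $\Lambda(p)$ is the vanishing normal eigenvalue. The Kuranishi map is
\begin{equation}\label{model}
(p,\phi)\longmapsto\bigl(\Lambda(p)+O(|\phi|^2)\bigr)\phi ,
\end{equation}
where the coefficient is real by gauge invariance. So the nearby irreducibles form a manifold with boundary $\{\Lambda=0\}$.

If the stabilizer is a circle generated by $\theta\in\mathfrak t$, pair the curvature equation with $\omega\otimes\theta$ and integrate. Stokes' theorem turns the term linear in the connection into a multiple of $\langle y,\theta\rangle$. The term quadratic in $\phi$ is the derivative $\dot\Lambda|\phi|^2$ of the normal quadratic form in the direction $\omega\otimes\theta$. Hence
\begin{equation}\label{flux}
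\langle y,\theta\rangle=\mathrm{const}\cdot\dot\Lambda\,|\phi|^2+o(|\phi|^2),
\end{equation}
with a fixed non-zero constant.

\begin{lemma}\label{orient}
$M$ and the double cover of $R$ induced by $(\R/\Z)^2$ can be oriented so that the local degrees of $y$ are preserved by reordering, by $\jmath$, and (for $R$) by $\chi$. Up to one overall sign in each case, the signs on $\F^*(Y)$ and $\F^*(Y')$ are the intersection signs of $M$ with $\{x=0\}$ and $\{x=y\}$, and the boundary orientation of $M$ along the crossings of $N$ is that of $\{\Lambda=0\}$ in the oriented surface of reducibles.
\end{lemma}

\begin{proof}
Choose a nowhere zero 1--form on $X$ normal to the boundary. Witten's deformation by this form joins the de Rham complex of $(X,\partial X)$ to an acyclic one. It therefore orients the determinant line, invariantly under all automorphisms of the adjoint bundle. The enlargement by $\mathfrak t$ and $\mathfrak t\oplus\mathfrak t$ then identifies $\det TM$ with $\det\mathfrak t$, and likewise for $R$. This gives the first statement.

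On a closed manifold, the parity of spectral flow is orientation transport in the determinant line. Join two points of $\F^*$ by a path of connections which are flat on the solid torus and have distinct boundary characters. The Mayer--Vietoris sequence identifies the determinant line along this path with that of the intersection problem. The last statement is read off from (\ref{model}), as in \cite[section 4.4]{BH}.
\end{proof}

Write $d(A)$ for the local degree of $b$ at $A\in R_-$. The next lemma concerns the knot invariants of Casson and of Frohman and Nicas \cite{FN}; we include an argument.

\begin{lemma}\label{degree}
The local degrees of $y$ on $M$ over $y^*$ sum to zero. Also $\sum_{R_-/\chi}d(A)=0$, and $R_Z/\chi$ has an even number of points.
\end{lemma}

\begin{proof}
In the first two sums the holonomy along $l$ is a generator of the centre of $SU(3)$ or $SU(2)$. Up to non-zero factors they count projectively flat connections on $Z$ with fixed determinant of degree one. The signs agree by the argument of Lemma \ref{orient}.

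Cut $Z$ along a capped Seifert surface $\Sigma$, and let $\mathcal N$ be the corresponding smooth compact moduli space on $\Sigma$. The count is the intersection number in $\mathcal N\times\mathcal N$ of the diagonal with the moduli space of the cut manifold. The ring $H^*(\mathcal N;\mathbf Q)$ is generated by K\"unneth components of universal classes \cite{AB}, so the Torelli group of $\Sigma$ acts trivially on it. Regluing by an element of that group therefore preserves the count.

By \cite[Lemma 1.3]{GR}, a knot with trivial Alexander polynomial in a homology sphere is obtained from the unknot in $S^3$ by null moves. A null move reglues a handlebody $H\subset X$, for which $H_1(H)\to H_1(X)$ is zero, by a Torelli element of $\partial H$. Such an $H$ misses some Seifert surface. Tubing $\partial H$ to that surface shows that the move is a regluing of the kind just considered. For the unknot both counts vanish.

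Finally, $b$ now has degree zero on the double cover of $R$. The points over $b=0$ come in fours with equal local degrees, one four for each point of $R_Z/\chi$.
\end{proof}

\begin{lemma}[compare \cite{KK}]\label{CS}
There is a real function $S$ on connections in standard form, invariant under permutations and $\jmath$, with the following properties.
\begin{enumerate}
\item[(i)] A gauge transformation adding lattice vectors $(x',y')$ to $(x,y)$ changes $S$ by $\langle y',x\rangle$ modulo $\Z$. If $x'=y'=0$, the change is its degree, up to sign.
\item[(ii)] At perturbed flat connections, $dS=\langle y,dx\rangle$.
\item[(iii)] $S(A_\zeta)=S(A)$ for every $SU(2)$--connection $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=\pm(\cs+h)+\half\langle x,y\rangle$, where $\cs$ is the Chern--Simons integral over $X$. Choose the sign so that the boundary term in the derivative of $\pm\cs$ is $\half(\langle y,dx\rangle-\langle x,dy\rangle)$. This gives (ii). It also gives (iii), because $F_A$ and $y$ are orthogonal to $(1,-2,1)$ and $h$ is independent of $\zeta$. In (i) the discrepancy has zero derivative. It is enough to take $x'=0$ or $y'=0$ and to evaluate at the product connection. There the discrepancy is the degree integral of a map $X\to SU(3)$ taking $\partial X$ into a circle, which is an integer.
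\end{proof}

Let $\Al=\{y_1\ge y_2\ge y_3\ge y_1-1\}$ be the Weyl alcove, and $M_\Al$ the part of $M$ with $y\in\Al$. By (i), $S$ is well defined modulo $\Z$ on gauge classes with $y\in\Al$. Add a generic constant to $S$. Then $0\in\R/\Z$ is a regular value on $M_\Al$, on its three walls, on the real curve, on $R$ and on the crossing curves. We may also assume that it is not attained at exceptional points, on $R$ over the edges, or at any solution for which $y$ is $y^\circ$ or a vertex of $\Al$. For the vertex $y=0$ this uses (ii) and Sard's theorem. For either triangle let
\[
z(\triangle)=\#\{A\in R\cap\triangle: S(A)\in\Z\}.
\]

Give $X$ the spin structure of $Y$, and extend it over $Z$. It is the bounding structure on both $m$ and $l$. So the Dirac operator of $\partial X$ is invertible except at the corner $(\half,\half)$, which is not in $\triangle_D$. The spin structure of $Y'$ differs on $X$ by $L_{1/2}$. In the Seiberg--Witten equations we transfer this twist to $E$, so that $Y'$ corresponds to the edge $\chi e_{Y'}$.

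The $SU(2)$--connections with $(a,b)$ in a given triangle, less its corners, form a convex set. Measuring spectral flow on $X_\infty$ from a base point in that set, put
\[
p_D=\SF_D+\lfloor S\rfloor\ \text{ over }\triangle_D,\qquad
p_N=\half\SF_N+\lfloor S\rfloor\ \text{ over }\triangle_N .
\]
Modulo 2 these functions are gauge invariant. Counting their jumps along $R$ gives
\begin{equation}\label{stokes}
\sum_{R\cap\partial\triangle_D}p_D\equiv\SF_D(R\cap\triangle_D)+z(\triangle_D),\qquad
\sum_{R\cap\partial\triangle_N}p_N\equiv\half\SF_N(R\cap\triangle_N)+z(\triangle_N).
\end{equation}
Lastly, let $\sigma_D(A)$ (for $b=0$) and $\sigma_N(A)$ (for $0<b\le\half$) be the spectral flows of $D$ and $N$ along $A_\zeta$, $0\le\zeta\le\half$.

\section{Compactness and gluing}

Form $Y$, $Y'$ and $Z$ by attaching to $X$ a flat neck of length $T$ and a solid torus of non-negative scalar curvature. For the latter take a quotient of the product of a rotationally symmetric cap with $\R$. A flat connection on the solid torus then has no $L^2$ harmonic spinors.

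Let $\M^*(X)$ be the moduli space of irreducible quaternionic solutions on $X_\infty$ which decay exponentially to a flat connection in $\triangle_D$, with zero spinor. The Dirac operator has index zero, so the dimension count of Lemma \ref{generic} applies. Choose $k$ generic. Then $\M^*(X)$ is a 1--manifold which misses the corners and is transverse to the edges. Moreover $D$ has only simple crossings along $R\cap\triangle_D$, none of them over the edges. It also has only simple crossings along the line bundles $L_a$, none of them with $2a\in\Z$. Let $n_+$ and $n_-$ be the numbers of positive and negative crossings with $-\half<a<0$, and put $n=n_++n_-$.

\begin{lemma}\label{cterm}
For large $T$, $c(Y')-c(Y)\equiv n_--n_+\pmod4$. In particular $n$ is even.
\end{lemma}

\begin{proof}
The traces of the $0$ surgeries from $Y$ and from $Y'$ to $Z$ are spin and have signature zero. They induce the two spin structures on $Z$. By \cite{APS}, the change in $c$ across each trace is, up to sign, a Dirac index. Take the data to be a product over $X$ and the neck. Since $D$ is invertible on $X_\infty$ and on the torus, excision shows that these indices do not depend on $X$. The two values of $c$ on $Z$ differ by the spectral flow along the flat bundles $L_a$ from $a=0$ to $a=-\half$, which is $n_--n_+$.

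Thus $c(Y')-c(Y)-(n_--n_+)$ is independent of $X$. To evaluate it, let $X$ be the exterior of the unknot in $S^3$, with non-negative scalar curvature and no perturbation. Then $n_\pm=0$ and there are no irreducible solutions. By (\ref{deft}), both $\half c(Y)$ and $\half c(Y')$ are congruent to $\tau(S^3)=0$. The last assertion follows from $\mu(Y')=\mu(Y)$.
\end{proof}

\begin{prop}\label{glue}
For large $T$, all quaternionic solutions on $Y$ and $Y'$, and the irreducible ones on $Z$, are non-degenerate, and
\[
\#\M^*(Y)+\#\M^*(Y')+\#\M^*(Z)\equiv\SF_D(R\cap\triangle_D)+n_+ .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Decay.} Consider a solution on a filling, or a point of $\M^*(X)$. By (\ref{weitz}), $\int|\nabla_A\Phi|^2+|\Phi|^4$ is bounded independently of $T$. Outside $X$ we have $d^*d|\Phi|^2\le-\mathrm{const}\,|\Phi|^4$. Let $r$ be the neck coordinate. Comparison with a multiple of $r^{-2}+(T-r)^{-2}$, followed by the maximum principle beyond $r=T/2$, bounds $|\Phi|^2$ and $|F_A|$ by $\mathrm{const}\cdot r^{-2}$.

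This bound is integrable. On a filling, the holonomy around the filling slope at distance $r$ is therefore within $O(1/r)$ of its value on the corresponding edge. On $X_\infty$, the holonomies are within $O(1/r)$ of their limits. In either case there are uniform $r_0$ and $\delta>0$ such that $\int|\nabla_A\Phi|^2\ge\delta^2\int|\Phi|^2$ on each torus with $r\ge r_0$. The integral $f(r)$ of $|\Phi|^2$ over that torus is non-increasing and satisfies $f''\ge2\delta^2f$. Hence $\Phi$, $F_A$ and $\Phi/\|\Phi\|$ decay exponentially, uniformly in $T$.

By Uhlenbeck's theorem, a sequence in $\M^*(X)$, or on a filling with $T\to\infty$, now has a subsequence converging to a solution on $X_\infty$. For a filling, the limit lies over the corresponding closed edge. If the limit is reducible, the normalized spinors converge to a non-zero element of the kernel of $D$.

\textbf{Step 2: Reducible limits on the fillings.} By the choice of $k$, these could occur only on $Z$, at a connection $L_a\oplus L_{-a}$ where $a$ is a crossing. The off-diagonal part of the deformation complex is acyclic on $X$, on the neck and on the solid torus. So in a suitable gauge the off-diagonal part of the connection is $O(\|\Phi\|^2)$, uniformly in $T$. The computation leading to (\ref{flux}) then applies on $Z$. There is no boundary term, so it gives $\dot\Lambda=0$. This contradicts the simplicity of the crossing.

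\textbf{Step 3: Gluing.} An irreducible limit is a transverse point of $\M^*(X)$ over an open edge. The flat connections on the neck and on the solid torus have the same stabilizer $U(1)$, so there is no gluing parameter. By transversality and Mayer--Vietoris there is no obstruction. The usual argument \cite[chapter 4]{Do} applies. The cut-off solution has exponentially small error, and its linearization has an inverse bounded by a power of $T$. This gives a non-degenerate solution, unique within a polynomially small distance.

Conversely, by Step 1 any solution near the limit cuts off to a configuration on $X_\infty$ satisfying the equations and the edge condition up to an exponentially small error. By transversality it is exponentially close to the limit, so it is the glued solution. Thus the three sets in the statement make up the boundary of $\M^*(X)$. The reducibles on $Y$ and $Y'$ are non-degenerate by Lemma \ref{generic} and the invertibility of $D$ on each piece.

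\textbf{Step 4: Ends.} By Step 1 and (\ref{model}), $\M^*(X)$ has one end at each crossing on $R\cap\triangle_D$. Its only other ends are at abelian crossings whose branch enters $b>0$. By (\ref{flux}) these are the crossings of one fixed sign, and $n_+\equiv n_-$. The total number of ends and boundary points is even.
\end{proof}

\section{The Seiberg--Witten count}

\begin{prop}\label{zero}
For large $T$, $\ \#\M^*(Z)\equiv\half n+\sum_{R_Z/\chi}\sigma_D(A)$.
\end{prop}

\begin{proof}
Fix $T$. Let $\varpi$ be the harmonic 2--form representing a generator of $H^2(Z;\Z)$, and put $\Omega_t=2\pi it\varpi\,\mathrm{Id}_E$. Consider the $U(2)$ equations
\[
F_A=q(\Phi)+\Omega_t,\qquad D_A\Phi=0,
\]
perturbed as before, with $t\in\R$ as an additional unknown. Let $\jmath$ send $t$ to $-t$. Let $\mathcal W$ be the moduli space of solutions with trivial stabilizer. A further small perturbation, which changes none of the numbers in the statement, makes $\mathcal W$ a 1--manifold and makes the abelian monopoles and crossings below non-degenerate.

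A point of $\mathcal W$ fixed by $\jmath$ has $t=0$ and a parallel antilinear isometry of $E$ preserving $\Phi$. The square of this isometry is $-1$, since the stabilizer is trivial. All quaternionic structures on $E$ are gauge equivalent, so the fixed set is $\M^*(Z)$. We shall see that $\mathcal W$ has finitely many ends, which $\jmath$ permutes freely. It follows that $\#\M^*(Z)$ has the parity of the number of $\jmath$--orbits of ends.

\textbf{Step 1: Bounds.} As $\mathrm{tr}\,F_A$ is exact, $\langle F_A,\Omega_t\rangle=0$. The equations and (\ref{weitz}) therefore give
\[
\|F_A\|^2\le\mathrm{const}\,(1+\|q(\Phi)\|).
\]
The image of $q$ is a closed cone meeting the centre only at $0$, so
\[
\|q(\Phi)\|+\|\Omega_t\|\le\mathrm{const}\,\|q(\Phi)+\Omega_t\|\le\mathrm{const}\,(1+\|F_A\|).
\]
These bound $t$, $\|F_A\|$ and $\|\Phi\|_{L^4}$. The space of all solutions is then compact, as in \cite[section 4]{L2}. So the ends of $\mathcal W$ lie at reducibles. There are three kinds.

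\textbf{Step 2: $\Phi=0$ and the connection is irreducible.} Here $t=0$, and the solutions form circles $\{A_\zeta\}$ indexed by $R_Z/\chi$. There is one end at each crossing of $D$, and $\jmath$ acts by $\zeta\mapsto-\zeta$. The number of orbits of ends is congruent to $\sum\sigma_D(A)$.

\textbf{Step 3: $\Phi=0$ and the connection is $L_{a_1}\oplus L_{a_2}$.} On the whole circle of flat line bundles, $D$ has $n$ crossings of each sign. Suppose first that $a_1\ne a_2$ modulo $\Z$. Then $H^1(Z;L_{a_1-a_2})=0$, and points of $\mathcal W$ can be nearby only if both $a_i$ are crossings. With $r_i=|\phi_i|^2$, the Kuranishi reduction of the functional is
\[
\Lambda_1(a_1)r_1+\Lambda_2(a_2)r_2-\mathrm{const}\cdot t\,(a_1+a_2)+O(r_1^2+r_2^2).
\]
Its critical points in the variables $(a_i,r_i)$ form one curve, along which $r_i\dot\Lambda_i=\mathrm{const}\cdot t+O(t^2)$. We need both $r_i>0$. So there is one end if the two crossings have the same sign, and none otherwise.

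If $a_1=a_2$, the kernel of $D$ is $0$ or $\C^2$. In the second case, the equation in $H^1(Z;\mathfrak u(2))$ says that $\dot\Lambda\,\phi\phi^*+o(|\phi|^2)$ is scalar. This forces $\phi=0$. Altogether there are $\binom n2$ orbits of ends, and $\binom n2\equiv\half n$ because $n$ is even.

\textbf{Step 4: $E=E_1\oplus E_2$, with $\Phi\ne0$ a section of $\mathbb S\otimes E_1$.} The line bundle $E_2$ has curvature $2\pi it\varpi$. So $t$ is an integer, and the connection on $E_2$ moves in a circle. The pair on $E_1$ is an abelian monopole, whose equations do not involve $E_2$. The number of ends on each circle has the parity of the normal spectral flow around it. This flow depends only on $t$, since the space of pairs on $E_1$ is connected.

For $t=0$ the flow vanishes, as one sees by deforming the pair on $E_1$ to the trivial one. Also $\jmath$ permutes the monopoles freely. For $t\ne0$, replace $t$ by $t'$ in the equation on $E_1$ alone. Reducibles occur only at $t'=-t$, so we may move $t'$ from $t$ to $0$. The number of monopoles is thus congruent to the Seiberg--Witten invariant of a non-torsion spin$^c$ structure on $Z$. By Meng and Taubes \cite{MT}, this is $\pm\sum_{j\ge1}j\,\Delta_{|t|+j}$, where the $\Delta_i$ are the coefficients of the symmetrized Alexander polynomial. It vanishes. So reducibles of this kind give an even number of orbits of ends.
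\end{proof}

\begin{prop}\label{swcount}
For large $T$,
\[
\#\M^*(Y')-\#\M^*(Y)+\half\bigl(c(Y')-c(Y)\bigr)+\sum_{R_Y}p_D(A)+\sum_{R_{Y'}}p_D(\chi A)\equiv z(\triangle_D).
\]
\end{prop}

\begin{proof}
Combine Lemma \ref{cterm}, Propositions \ref{glue} and \ref{zero}, and (\ref{stokes}). The abelian terms cancel, because $n_++\half(n_--n_+)=\half n$. The two sides of the assertion then differ by
\[
\sum_{R_Z/\chi}\bigl(p_D(A)+p_D(\chi A)+\sigma_D(A)\bigr).
\]
The summand is defined on the connected space of all connections over the open edge $e_Z$. Along a path in this space, $\sigma_D$ changes by the difference of the spectral flows at $\chi A$ and at $A$. The terms $\lfloor S\rfloor$ jump together, by Lemma \ref{CS}(iii). So the summand is constant modulo 2, and by Lemma \ref{degree} the number of terms is even.
\end{proof}

\section{The $SU(3)$ count}

\begin{prop}\label{sucount}
$\displaystyle\half\bigl(\#\F^*(Y')-\#\F^*(Y)\bigr)+\sum_{R_Y\cup R_{Y'}}p_N\equiv z(\triangle_D)$.
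\end{prop}

We first set up notation on the wall $y_1-y_3=1$ of $\Al$. Let $C$ be the part of $M_\Al$ over this wall, completed by its reducible ends. It is a compact oriented 1--manifold. On $C$ we have $x_1\ne x_3$, so we may write
\[
x=(v+\half t,\ -2v,\ v-\half t),\qquad v\in\R/\Z,\quad 0<t<1 .
\]
Let $s$ be the transposition $(13)$, and let $\iota=s\jmath$. Then $\iota$ preserves $M_\Al$ and $S$. By Lemma \ref{CS}, the actions on $C$ are
\begin{equation}\label{actions}
s\colon(v,t,y_2,S)\mapsto(v+\half,\,1-t,\,y_2,\,S-t),\qquad
\iota\colon(v,t,y_2,S)\mapsto(-v,\,t,\,-y_2,\,S).
\end{equation}
By Lemma \ref{orient}, $s$ preserves the orientation of $C$ and $\iota$ reverses it. Put
\[
J=\lfloor S\rfloor+\lfloor S-t\rfloor\bmod2 .
\]
Thus $J=1$ exactly when the interval $(S-t,S]$ contains an integer. At a reducible $A_\zeta$ over $e_-$ we have $t=2a$ and $v=\zeta$, and $s$ carries it to $(\chi A)_{\zeta+1/2}$. In particular $S(\chi A)=S(A)-t$ modulo $\Z$, and $J(\chi A)\equiv J(A)+1$.

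\begin{lemma}\label{odd}
The integer $\sigma_N(A)$ is odd whenever $0<b\le\half$, and
\[
\sum_{R_-/\chi}d(A)\bigl(J(A)+\half\sigma_N(A)\bigr)\equiv\sum_{R_-}p_N .
\]
\end{lemma}

\begin{proof}
On the connected space of all connections over the open edge $e_-$, consider
\[
\beta(A)=p_N(A)+p_N(\chi A)+J(A)+\half\sigma_N(A)\in\half\Z/2\Z .
\]
Along a path, the jumps of the two terms $\lfloor S\rfloor$ cancel those of $J$, and the two spectral flow terms cancel the change in $\half\sigma_N$. So $\beta$ is constant. The formula follows, since $\sum d(A)=0$.

The operators at $A_\zeta$ and $A_{-\zeta}$ are conjugate, so $\sigma_N(\chi A)=-\sigma_N(A)$. Hence
\[
0\equiv\beta(\chi A)-\beta(A)\equiv1-\sigma_N(A).
\]
The parity of $\sigma_N$ is constant throughout $0<b\le\half$, because $N$ is quaternionic at both ends of the path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sucount}]
Define $u=x_1-ty_1=v+\half ty_2\colon C\to\R/\Z$, and let $I$ be its algebraic number of zeros.

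\textbf{Step 1: A cobordism between the surgeries.} Intersect $M$ with the prism
\[
\{(x,y)=(ty,y):0\le t\le1,\ y\in\Al\}.
\]
The faces $t=0$ and $t=1$ give $\F^*(Y)$ and $\F^*(Y')$. On the faces $y_1=y_2$ and $y_2=y_3$ two boundary characters coincide, and by Lemma \ref{generic} there are no non-abelian solutions there. The remaining face meets $M$ in the zeros of $u$.

A reducible $A_\zeta$ with $y\in\Al$ has $y_2=0$, so on the prism it has $x_2=0$. Hence the prism meets the non-abelian reducibles in $R\cap\triangle_N$. Move the prism slightly, keeping its boundary fixed, so that it is in general position and misses the exceptional points. By (\ref{model}) and Lemma \ref{orient}, the signed number of reducible ends of its intersection with $M$ is a spectral flow. With suitable orientations of the components of $R\cap\triangle_N$, we get
\[
\pm\#\F^*(Y')\pm\#\F^*(Y)\pm I+\SF_N(R\cap\triangle_N)=0 .
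\]
The fixed points of $\jmath$ on $\F^*$ are the $SO(3)$ solutions, whose signed count is twice Casson's invariant up to sign. So the first two terms are even. The last is even, and hence so is $I$. The signs are therefore immaterial in
\begin{equation}\label{step1}
\half\bigl(\#\F^*(Y')-\#\F^*(Y)\bigr)\equiv\half I+\half\SF_N(R\cap\triangle_N).
\end{equation}

\textbf{Step 2: Comparing the zeros of $u$ and $S$.} Let $C^+=C\cap\{y_2\ge0\}$, including those reducible ends which are approached from $y_2>0$. Let $z(C^+)$ be the algebraic number of zeros of $S$ on $C^+$. Write $\saw w=w-\lfloor w\rfloor-\half$ for $w\notin\Z$, and $\saw w=0$ for $w\in\Z$. Since $\iota$ reverses both $u$ and the orientation,
\[
\half I=\int_{C^+}du-\sum_{\partial C^+}\pm\saw u,\qquad
z(C^+)=\int_{C^+}dS-\sum_{\partial C^+}\pm\saw S,
\]
where the signs are boundary orientations.

Now $S-u=g+ty_1$, where $g=S-x_1$ is invariant under $s$ by (\ref{actions}). As $s$ acts freely and preserves orientation,
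\[
\int_{C^+}dg=2\int_{C^+/s}dg\equiv\sum_{\partial C^+/s}\pm2g .
\]
Using $t+t\circ s=1$, we obtain
\begin{equation}\label{Psi}
z(C^+)-\half I\equiv\sum_{\partial C^+/s}\pm\Psi,\qquad
\Psi=2g+y_1-\saw S-\saw{S-t}+\saw u+\saw{u\circ s}.
\end{equation}
The boundary of $C^+$ lies over $y^*$ and $y^\circ$. By Lemma \ref{degree} the signs over $y^*$ sum to zero, and therefore so do those over $y^\circ$.

Over $y^*$ the points come in sixes, namely the orderings of one solution, and all six have the same sign. Regard the sum of the three corresponding values of $\Psi$ as a function of $S$ and of the three distinct numbers $x_i$. Up to reordering, these data form a connected space. The function has derivative zero. The function $u$ does not vanish on this space, since $u=0$ would give $x=ty^*$ and so $x_1=x_2$. The jumps caused by $S$ occur in pairs, since the transposition $(12)$ fixes $y^*$ and preserves $S$. So the function is constant modulo 2, and the total contribution of $y^*$ to (\ref{Psi}) is zero.

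Over $y^\circ$ we have $u=v$ and $\saw v+\saw{v+\half}=\saw{2v}$. This gives
\[
\Psi\equiv J-\psi(v)+\tfrac32,\qquad\psi(v)=2v-\saw{2v}.
\]
The function $\psi\colon\R/\Z\to\R/2\Z$ is odd, vanishes at $0$, and equals $\half$ on $(0,\half)$. The constant $\frac32$ drops out of the sum. There are three kinds of boundary point.

\begin{enumerate}
\item[(a)] \emph{Irreducible points not fixed by $\iota$.} Here $\iota p\ne sp$. Otherwise the connection would be real with three distinct real boundary characters. Its class $w_2$ would then be non-zero on $\partial X$, which is impossible for a bundle over $X$. So $p$ and $\iota p$ give different terms with the same sign, and these sum to $2J\equiv0$.
\item[(b)] \emph{Points fixed by $\iota$.} These are real. Each $s$--orbit has one point with $v=0$, and contributes the value of $J$ there. Call the total $J_{\rm real}$.
\item[(c)] \emph{Reducible ends.} These are crossings on the circles $\{A_\zeta\}$, $A\in R_-/\chi$. The crossings at $\zeta$ and $-\zeta$ have opposite signs, and by (\ref{flux}) exactly one of them is an end of $C^+$. Up to an overall sign, its boundary orientation is $d(A)$ times the sign of the crossing. Since $\psi$ is odd, either choice gives the same contribution. The circle therefore contributes $\pm d(A)\sigma_N(A)(J(A)-\half)$. By Lemma \ref{odd}, the total is congruent to $\sum_{R_-}p_N$.
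\end{enumerate}
We conclude that
\begin{equation}\label{step2}
\half I\equiv z(C^+)+J_{\rm real}+\sum_{R_-}p_N .
\end{equation}

\textbf{Step 3: The level set of $S$.} Consider $(M_\Al\cap\{S=0\})/\iota$. By the choice of the constant in $S$, it stays away from the vertices of $\Al$ and from the exceptional points. With its reducible ends added, it is a compact 1--manifold. We list its boundary points.

The walls $y_1=y_2$ and $y_2=y_3$ are exchanged by $\iota$. On the first, $(12)$ acts freely and preserves $S$, so these walls give an even number of points. The third wall gives $z(C^+)$ modulo 2. The fixed points of $\iota$ give the number $z_{\rm real}$ of real solutions with $S=0$.

By Lemma \ref{CS}(iii), the reducible ends lie on the circles $\{A_\zeta\}$ with $A\in R/\chi$ and $S(A)=0$. There are $z(\triangle_N)+z(\triangle_D)$ such circles. Each gives one end for every crossing with $0<\zeta<\half$, and by Lemma \ref{odd} this is an odd number. Hence
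\begin{equation}\label{step3}
z(C^+)\equiv z_{\rm real}+z(\triangle_N)+z(\triangle_D).
\end{equation}

\textbf{Step 4: The real terms cancel.} Since $H^2(X;\Z/2)=0$, every real solution is the adjoint of an $SU(2)$--connection, unique up to $\chi$. Let this have boundary value $(a,b)$, with $0\le b\le\half$ and $a\in\R/\half\Z$. Let $S'$ be its function as in Lemma \ref{CS}, formed with the perturbation $\frac14h\circ\mathrm{Ad}$ and a suitable additive constant. The adjoint has $x=(2a,0,-2a)$ and $y=(2b,0,-2b)$. After moving $y$ into $\Al$, Lemma \ref{CS}(i) gives $S=2G$ modulo $\Z$, where
\[
G=2S'\ \text{ for }b<\tfrac14,\qquad G=2S'-2a\ \text{ for }b>\tfrac14 .
\]
By the same lemma, $G$ is well defined in $\R/\Z$ and is continuous across $b=0$ and $b=\half$.

At $b=\frac14$ choose $a$ with $0<|a|<\frac14$, and bridge the jump of $G$ by the segment from $2S'$ to $2S'-2a$. This gives a continuous map from a closed 1--manifold to $\R/\Z$. Its double has even degree on each component, and so has an even number of zeros. The double of a bridge is the interval between $4S'$ and $4S'-4a$. This is the interval $[S-t,S]$ at the point with $v=0$, where $t=4|a|$. Therefore
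\[
z_{\rm real}+J_{\rm real}\equiv0 .
\]

Adding this to (\ref{step1}), (\ref{step2}) and (\ref{step3}) gives
\[
\half\bigl(\#\F^*(Y')-\#\F^*(Y)\bigr)\equiv z(\triangle_D)+z(\triangle_N)+\half\SF_N(R\cap\triangle_N)+\sum_{R_-}p_N .
\]
The proposition now follows from (\ref{stokes}).
\end{proof}

\section{Proof of Theorem \ref{surg}}

Compute $\nu(Y)$ and $\nu(Y')$ from (\ref{nu}), using the perturbations above and a long neck. Join two points of $R_Y$ by a path of connections over the open edge $e_Y$, extended flatly over the solid torus. Along this path $D$ and $N$ are invertible on the torus and on the solid torus. So their spectral flows on $Y$ equal those on $X_\infty$. It follows that $\SF_D+\half\SF_N$ differs from $p_D+p_N$ on $R_Y$ by a constant modulo 2. As $R_Y$ has an even number of points,
\[
\sum_{R_Y}\bigl(\SF_D+\half\SF_N\bigr)\equiv\sum_{R_Y}\bigl(p_D(A)+p_N(A)\bigr).
\]
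The same holds on $Y'$ with $p_D(\chi A)$ in place of $p_D(A)$; there the two terms $\lfloor S\rfloor$ cancel by Lemma \ref{CS}(iii). Casson's surgery formula gives $\lambda(Y')=\lambda(Y)$. Hence Propositions \ref{swcount} and \ref{sucount} give
\[
\half\nu(Y')-\half\nu(Y)\equiv2z(\triangle_D)\equiv0 .
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{main}}

Lescop \cite{Le} proved that any two integral homology spheres with the same Casson invariant are related by a sequence of $\pm1$ surgeries on knots with trivial Alexander polynomial. By Theorem \ref{surg}, $\nu(Y)$ therefore depends only on $\lambda(Y)$. The Poincar\'e sphere $P=S^3/\Gamma$ has $\lambda=\pm1$, and $\nu$ is independent of orientation. So it suffices to show that $\nu=2j$ on the connected sum $P_j$ of $j\ge0$ copies of $P$.

Give $P$ the round metric. All flat connections are non-degenerate, and by (\ref{weitz}) there are no irreducible Seiberg--Witten solutions. For one orientation of $P$, and any representation $\alpha$ of the binary icosahedral group $\Gamma$, the fixed point formulae of \cite{APS} give
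\[
\xi(D_\alpha)=\frac1{120}\sum_{g\ne1}\frac{\mathrm{tr}\,\alpha(g)}{2-\mathrm{tr}\,g},\qquad
\eta(B_\alpha)=\frac1{120}\sum_{g\ne1}\mathrm{tr}\,\alpha(g)\,\frac{2+\mathrm{tr}\,g}{2-\mathrm{tr}\,g}.
\]
In particular $\xi(D)=\frac{1079}{1440}$ and $\eta(B)=\frac{361}{180}$, so $c(P)=1$. Put
\[
\kappa_\alpha=\xi(D_\alpha)-\dim\alpha\cdot\xi(D),\qquad\rho_\alpha=\eta(B_\alpha)-\dim\alpha\cdot\eta(B).
\]
Name the irreducible representations by their dimensions, with $\mathbf2$ the defining one. Orthogonality of characters gives $\rho_\alpha=4\kappa_\alpha+\dim\alpha$ for irreducible $\alpha\ne\mathbf1$. It also gives $2\kappa_\alpha-\kappa_{\mathbf2\otimes\alpha}=\delta_{\alpha,\mathbf1}-\dim\alpha/120$, whose solution is
\[
\begin{array}{c|cccccccc}
\alpha&\mathbf2&\mathbf3&\mathbf4&\mathbf5&\mathbf6&\mathbf4'&\mathbf2'&\mathbf3'\\\hline
-120\,\kappa_\alpha&119&236&350&460&565&380&191&284
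\end{array}
\]

We have $R_P=\{\mathbf2,\mathbf2'\}$ and $\F^*(P)=\{\mathbf3,\mathbf3'\}$. The index theorem of \cite{APS} gives
\[
\SF_D-\cs=\kappa_\alpha,\qquad\SF_N-2\cs+1=\half\rho_\alpha ,
\]
and the first of these holds in any rank. In rank $r$, the spectral flow defining $\epsilon$ is $4r\,\cs+\half(\rho_{\mathrm{ad}\,\alpha}-r^2+1)$. Choose gauges in which $\cs=-\kappa_\alpha$. The adjoints of $\mathbf2,\mathbf2',\mathbf3,\mathbf3'$ are $\mathbf3$, $\mathbf3'$, $\mathbf3\oplus\mathbf5$, $\mathbf3'\oplus\mathbf5$, and the four flows are $4,8,12,16$. So every sign is $+1$. Now (\ref{defl}) and (\ref{deft}) give
\[
\lambda_{SU(3)}(P)=2+\frac{59}{60}+\frac{131}{60}=\frac{31}6,\qquad
\tau(P)\equiv\frac12-\frac{119+191}{120}+\frac12=-\frac{19}{12}.
\]
Thus $\nu(P)=2$.

For $j\ge1$, the 1--handle cobordism from $j$ copies of $P$ to $P_j$ has a metric of positive scalar curvature which is a product near the ends \cite{Ga}. Its signature is zero, and every flat connection on $P_j$ extends over it. The index theorem then shows that $c$ and $\kappa$ are additive. For small perturbations $\M^*(P_j)$ is empty, and $D$ is invertible near the flat connections.

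A component of the flat $SU(2)$ moduli space which is non-trivial on exactly $i\ge1$ summands is a Morse--Bott copy of $SO(3)^{i-1}$, and $\kappa$ is constant on it. For $i\ge2$ its Euler characteristic vanishes, so it contributes nothing to (\ref{deft}). For $i=1$ it is a point, with sign $+1$ because $\cs$ and $\rho$ are additive. Hence $\tau(P_j)\equiv j\,\tau(P)$. Since $\lambda_{SU(3)}$ is additive modulo $4\Z$ \cite{BH2}, we get $\nu(P_j)=2j$. This also holds for $P_0=S^3$, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{AB} M F Atiyah, R Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Phil. Trans. Roy. Soc. London A 308 (1983) 523--615.
\bibitem{APS} M F Atiyah, V K Patodi, I M Singer, \emph{Spectral asymmetry and Riemannian geometry I, II, III}, Math. Proc. Cambridge Philos. Soc. 77 (1975) 43--69; 78 (1975) 405--432; 79 (1976) 71--99.
\bibitem{BZ} S Bai, B Zhang, \emph{Equivariant Cerf theory and perturbative $SU(n)$ Casson invariants}, arXiv:2009.01118.
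\bibitem{Be} G Bera, \emph{Remarks on $Sp(1)$--Seiberg--Witten equation over 3--manifolds}, arXiv:2408.01522.
\bibitem{BH} H U Boden, C M Herald, \emph{The $SU(3)$ Casson invariant for integral homology 3--spheres}, J. Differential Geom. 50 (1998) 147--206.
\bibitem{BH2} H U Boden, C M Herald, \emph{A connected sum formula for the $SU(3)$ Casson invariant}, J. Differential Geom. 53 (1999); arXiv:math/9912240.
\bibitem{BD} P J Braam, S K Donaldson, \emph{Floer's work on instanton homology, knots and surgery}, in: The Floer Memorial Volume, Birkh\"auser (1995) 195--256.
\bibitem{CLM} S E Cappell, R Lee, E Y Miller, \emph{Self-adjoint elliptic operators and manifold decompositions I, II}, Comm. Pure Appl. Math. 49 (1996) 825--866, 869--909.
\bibitem{Do} S K Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press (2002).
\bibitem{FN} C Frohman, A Nicas, \emph{An intersection homology invariant for knots in a rational homology 3--sphere}, Topology 33 (1994) 123--158.
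\bibitem{Ga} P Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987) 179--191.
\bibitem{GR} S Garoufalidis, L Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and $S$--equivalence}, Topology 43 (2004) 1183--1210.
\bibitem{He} C M Herald, \emph{Legendrian cobordism and Chern--Simons theory on 3--manifolds with boundary}, Comm. Anal. Geom. 2 (1994) 337--413.
\bibitem{KK} P Kirk, E Klassen, \emph{Chern--Simons invariants of 3--manifolds decomposed along tori and the circle bundle over the representation space of $T^2$}, Comm. Math. Phys. 153 (1993) 521--557.
\bibitem{KM} P B Kronheimer, T S Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011) 835--918.
\bibitem{Le} C Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. 133 (1998) 613--681.
\bibitem{L1} Y Lim, \emph{The equivalence of Seiberg--Witten and Casson invariants for homology 3--spheres}, Math. Res. Lett. 6 (1999) 631--643.
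\bibitem{L2} Y Lim, \emph{A non-abelian Seiberg--Witten invariant for integral homology 3--spheres}, Geom. Topol. 7 (2003) 965--999.
\bibitem{L3} Y Lim, \emph{Defining an $SU(3)$--Casson/$U(2)$--Seiberg--Witten integer invariant for integral homology 3--spheres}, arXiv:math/0411024.
\bibitem{MT} G Meng, C H Taubes, \emph{$\underline{SW}=$ Milnor torsion}, Math. Res. Lett. 3 (1996) 661--674.
\bibitem{Ta} C H Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. 31 (1990) 547--599.
\bibitem{Th} M Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994) 317--353.
\end{thebibliography}

\end{document}
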